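# The exact growth of the index of reducibility of powers of an ideal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuong, Quy and Truong proved that the number of irreducible components of $I^nM$ is eventually a polynomial in $n$, of degree between $\operatorname{bight}_M(I)-1$ and $\ell_M(I)-1$. They asked for the exact degree. We determine the degree and the leading coefficient, and we replace the big height by a stronger lower bound $\rho$. For an ideal $I$ of any Noetherian ring whose powers do not stabilize, we prove that the degrees attained by ideals projectively equivalent to $I$ are exactly the integers from $\rho-1$ to $\ell(I)-1$. We also answer the two closing questions of Cuong, Quy and Truong negatively, using complete local domains.

## 1. Introduction

Let $R$ be a Noetherian ring, $I$ an ideal and $M$ a finitely generated $R$-module. The *index of reducibility* $\operatorname{ir}_M(N)$ is the number of components in an irredundant irreducible decomposition of $N\subseteq M$. Put $\sigma_{\mathfrak p}(M)=\dim_{k(\mathfrak p)}\operatorname{Soc}M_{\mathfrak p}$. By [CQT, Lemma 2.3],
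$$\operatorname{ir}_M(N)=\sum_{\mathfrak p}\sigma_{\mathfrak p}(M/N).\tag{1}$$

We assume that $I^nM\ne I^{n+1}M$ for all $n$, since otherwise $I^nM$ is eventually constant. The *analytic spread* $\ell_M(I)$ is the maximum of $\dim\bigoplus_n I^nM/\mathfrak mI^nM$ over the maximal ideals $\mathfrak m\supseteq I$. The *big height* $\operatorname{bight}_M(I)$ is the maximum of $\dim M_{\mathfrak p}$ over the minimal primes $\mathfrak p$ of $M/IM$. We omit $M$ from the notation when $M=R$.

### Known results

Cuong, Quy and Truong [CQT, Theorem 4.1] proved that $\operatorname{ir}_M(I^nM)$ agrees with a polynomial $\operatorname{Ir}_{M,I}(n)$ for $n\gg0$, and that
$$\operatorname{bight}_M(I)-1\le\deg\operatorname{Ir}_{M,I}\le\ell_M(I)-1.\tag{2}$$
They asked for a formula for the degree. To my knowledge, (2) is still the best general result.

There is related work at a single maximal ideal.

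- Kodiyalam [K] proved that the Betti and Bass numbers of powers are eventually polynomial. Katz and Theodorescu [KT] and Herzog and Welker [HW] determined degrees of such polynomials under additional hypotheses.
- Chu, Herzog and Lu [CHL] studied the socles as a module over the fibre cone. They computed this module for edge ideals of unicyclic non-bipartite graphs.
- Powers of standard parameter ideals are treated in [CQT2].
- Katz and Serio [KS] constructed examples comparing the growth of $H^0_{\mathfrak m}(R/I^n)$ with the analytic spread.

### New results

Let $\pi:X=\operatorname{Proj}\bigoplus I^n\to\operatorname{Spec}R$ be the blow-up, $E$ its exceptional divisor, and $\mathcal M$ the sheaf associated with $\bigoplus I^nM$. On the chart $\operatorname{Spec}R[I/a]$, the sheaf $\mathcal M$ is given by the $R[I/a]$-submodule of $M_a$ generated by $M$. The local equation $a$ of $E$ is therefore a nonzerodivisor on $\mathcal M$. Hence
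$$\mathcal A(I,M):=\operatorname{Ass}(\mathcal M/I\mathcal M)=\{\xi\in E:\operatorname{depth}\mathcal M_\xi=1\}.$$
This set is finite and nonempty.

For $\xi\in X$ lying over $\mathfrak p$, the closure of $\xi$ in the fibre $X_{\mathfrak p}$ is a projective variety over $k(\mathfrak p)$. Its dimension is $\tau(\xi)=\operatorname{trdeg}_{k(\mathfrak p)}k(\xi)$. Let $\deg\xi$ be its degree with respect to $\mathcal O_X(1)$. Put
$$\delta(I,M)=1+\max_{\xi\in\mathcal A(I,M)}\tau(\xi),\qquad w(\xi)=\operatorname{length}_{\mathcal O_{X,\xi}}\bigl(0:_{(\mathcal M/I\mathcal M)_\xi}\mathfrak p\bigr).$$

**Theorem A.** *Let $\delta=\delta(I,M)$. Then $\deg\operatorname{Ir}_{M,I}=\delta-1$. More precisely, the polynomial $\operatorname{Ir}_{M,I}(n)-\sum_{\mathfrak p\supseteq I}\sigma_{\mathfrak p}(M)$ has leading term*
$$\Bigl(\sum_{\xi\in\mathcal A(I,M),\ \tau(\xi)=\delta-1}w(\xi)\deg\xi\Bigr)\frac{n^{\delta-1}}{(\delta-1)!},$$
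*and each $w(\xi)$ in this sum is a positive integer.*

Let $\rho(I,M)$ be the largest integer $h$ for which there are a prime $\mathfrak p\supseteq I$ and a prime $\mathfrak z\in\operatorname{Ass}\widehat{M_{\mathfrak p}}$ with
$$\ell\bigl(I\cdot\widehat{R_{\mathfrak p}}/\mathfrak z\bigr)=\dim\widehat{R_{\mathfrak p}}/\mathfrak z=h.$$
If $R$ is locally unmixed, for example Cohen–Macaulay, this simplifies to
$$\rho(I)=\max\{\operatorname{ht}\mathfrak p:\ \mathfrak p\supseteq I,\ \ell(I_{\mathfrak p})=\operatorname{ht}\mathfrak p\}.\tag{3}$$
The reason is that analytic spread is unchanged by completion and equals the maximum of its values modulo the minimal primes.

Two ideals $I,J$ are *projectively equivalent*, written $I\sim J$, if $\overline{I^a}=\overline{J^b}$ for some $a,b\ge1$. Radicals and analytic spreads are invariant under this relation, and therefore so is $\rho$. Our main theorem is the following.

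**Theorem B.**

1. *We have*
$$\operatorname{bight}_M(I)\le\rho(I,M)\le1+\deg\operatorname{Ir}_{M,I}.$$
*The second inequality is an equality if $\mathcal M/I\mathcal M$ has no embedded points. This holds, for example, if $M=R$ and $X$ satisfies $(S_2)$.*
2. *Every integer from $\deg\operatorname{Ir}_{M,I}$ to $\ell_M(I)-1$ equals $\deg\operatorname{Ir}_{M,J}$ for some reduction $J$ of a power of $I$.*
3. *For $M=R$,*
$$\{\deg\operatorname{Ir}_{R,J}:J\sim I\}=\{\rho(I)-1,\ \rho(I),\ \dots,\ \ell(I)-1\}.$$
*All these degrees are attained by ideals that have the same integral closure and coincide away from one maximal ideal. If $\rho(I)\ge2$, their large powers can also be made to have the same associated primes.*

In [CQT] the bounds (2) are shown to be sharp by individual examples. Part 3 shows that the new bounds are sharp in every projective equivalence class, with no gaps. It also shows that the integral closure and the asymptotic primes together do not determine the degree, so a formula must use finer data, as Theorem A does.

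For a module $M$ of dimension $d$ over a local ring, put $s_i(M)=\dim\operatorname{Soc}H^i_{\mathfrak m}(M)$. Open Questions 5.5 of [CQT] ask:

- **(Q1)** If some parameter ideal $\mathfrak q$ satisfies $\operatorname{ir}_M(\mathfrak q^{n+1}M)=s_d(M)\binom{n+d-1}{d-1}$ for all $n\ge0$, is $M$ Cohen–Macaulay?
- **(Q2)** If $\operatorname{ir}_M(\mathfrak qM)=\sum_i\binom di s_i(M)$ for all parameter ideals $\mathfrak q$ contained in some fixed power of $\mathfrak m$, is $M$ generalized Cohen–Macaulay?

The converse implications hold by [CQT, Theorem 5.2] and [CT].

**Theorem C.** *Over any field, (Q1) fails for a complete local domain of each dimension $d\ge2$. Question (Q2) fails for a complete local ring of dimension $2$, and for a complete local domain of each dimension $d\ge3$.*

These dimensions are the smallest possible. In dimension one, (Q1) holds by [CQT, Theorem 5.2], and every module is generalized Cohen–Macaulay. Every two-dimensional complete local domain is also generalized Cohen–Macaulay.

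## 2. Proof of Theorem A

As in [CQT, Lemma 4.2], we first pass to the associated graded module. Put $G=\operatorname{gr}_I(R)$, $G_M=\operatorname{gr}_I(M)$ and $H=0:_MI$. We claim that
$$I^{n+1}M:_MI=H\oplus I^nM\qquad(n\gg0).\tag{4}$$

The finitely generated module $0:_{G_M}G_+$ vanishes in all degrees $\ge c$, for some $c$. Generators of $I$ define a map $M\to M^r$ with kernel $H$. The Artin–Rees lemma, applied to its image, gives $I^{n+1}M:I\subseteq H+I^cM$ for $n\gg0$.

If $u\in I^jM$ with $c\le j<n$ and $Iu\subseteq I^{n+1}M$, then $u\in I^{j+1}M$ by the choice of $c$. Thus $I^{n+1}M:I=H+I^nM$. By Artin–Rees again, $H\cap I^nM=0$ for $n\gg0$. This proves (4).

It follows that $0:_{M/I^{n+1}M}I\cong H\oplus(G_M)_n$. The socle at a prime containing $I$ is killed by $I$. Hence (1) gives
$$\operatorname{ir}_M(I^{n+1}M)=\sum_{\mathfrak p\supseteq I}\sigma_{\mathfrak p}(M)+\sum_{\mathfrak p\supseteq I}\sigma_{\mathfrak p}\bigl((G_M)_n\bigr)\qquad(n\gg0).$$
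Only the finitely many contractions of primes in $\operatorname{Ass}_GG_M$ contribute to the last sum.

Fix $\mathfrak p\supseteq I$. The function $n\mapsto\sigma_{\mathfrak p}((G_M)_n)$ is the Hilbert function of $0:_{G_M\otimes R_{\mathfrak p}}\mathfrak p$, a finitely generated graded module over $G\otimes_Rk(\mathfrak p)$. Its sheaf $\mathcal S$ on $X_{\mathfrak p}$ has stalks
$$\mathcal S_\xi=0:_{(\mathcal M/I\mathcal M)_\xi}\mathfrak p.$$
The $\mathcal O_{X,\xi}$-modules $\mathcal S_\xi$ and $(\mathcal M/I\mathcal M)_\xi$ have the same socle. So the associated points of $\mathcal S$ are exactly the points of $\mathcal A(I,M)$ over $\mathfrak p$.

If there are no such points, the Hilbert polynomial is zero. Otherwise let $e$ be the largest value of $\tau$ on them. Then $\operatorname{Supp}\mathcal S$ has dimension $e$, and the associated points with $\tau=e$ are the generic points of its $e$-dimensional components. At these points $w(\xi)$ is finite and positive. By the associativity formula, the Hilbert polynomial has leading term
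$$\sum_{\tau(\xi)=e}w(\xi)\deg\xi\cdot\frac{n^e}{e!}.$$
Summing over $\mathfrak p$ proves the theorem. ∎

The proof also shows that
$$\xi\in\mathcal A(I,M)\ \Longrightarrow\ \pi(\xi)\in\operatorname{Ass}(M/I^nM)\ \text{ for } n\gg0.\tag{5}$$

## 3. The lower bound

**Lemma 1.**

(a) *$\delta(I,M)\ge\rho(I,M)$.*

(b) *If $\xi\in\mathcal A(I,M)$ and $H^1_{\mathfrak m_\xi}(\mathcal M_\xi)$ has infinite length, then $\tau(\xi)+1\le\rho(I,M)$.*

*Proof.* Both statements concern points over one prime $\mathfrak p\supseteq I$ at a time. The formation of $X$ and $\mathcal M$ commutes with the flat base change $R\to\widehat{R_{\mathfrak p}}$. This base change preserves the fibre over $\mathfrak p$ and the completed stalks at its points. We may therefore assume that $(R,\mathfrak p)$ is complete local.

No associated point of $\mathcal M$ lies on $E$, and $X\setminus E=\operatorname{Spec}R\setminus V(I)$. So the associated points of $\mathcal M$ correspond to the primes $\mathfrak z\in\operatorname{Ass}M$ that do not contain $I$. The closure of such a point is the blow-up $X^{\mathfrak z}$ of $R/\mathfrak z$ along $I$. Its closed fibre has dimension $\ell(I\cdot R/\mathfrak z)-1$. Since $R/\mathfrak z$ is universally catenary, every point $\xi$ of this fibre satisfies the dimension formula
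$$\dim\mathcal O_{X^{\mathfrak z},\xi}+\tau(\xi)=\dim R/\mathfrak z.\tag{6}$$

(a) Suppose $\mathfrak z\in\operatorname{Ass}M$ and $\ell(I\cdot R/\mathfrak z)=\dim R/\mathfrak z=h\ge1$. Then $I\not\subseteq\mathfrak z$, and the closed fibre of $X^{\mathfrak z}$ has a point $\xi$ with $\tau(\xi)=h-1$. By (6), $\mathcal M_\xi$ has an associated prime of dimension one. Hence $\operatorname{depth}\mathcal M_\xi\le1$. Since $\xi\in E$, we get $\xi\in\mathcal A(I,M)$, and so $\delta(I,M)\ge h$.

(b) Write $\mathcal O_{X,\xi}$ as a quotient of a regular local ring $P$ of dimension $r$. By local duality, $\operatorname{Ext}^{r-1}_P(\mathcal M_\xi,P)$ has a nonmaximal prime $\eta$ in its support. Necessarily $\operatorname{ht}\eta=r-1$, and the Auslander–Buchsbaum formula gives $\operatorname{depth}(\mathcal M_\xi)_\eta=0$.

Thus $\mathcal M_\xi$ has an associated prime of dimension one. For the corresponding $\mathfrak z\in\operatorname{Ass}M$, formula (6) gives
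$$\dim R/\mathfrak z=\tau(\xi)+1\le\ell(I\cdot R/\mathfrak z)\le\dim R/\mathfrak z.$$
Hence $\tau(\xi)+1\le\rho(I,M)$. ∎

*Proof of Theorem B(1).* Let $\mathfrak p$ be a minimal prime of $M/IM$. Choose $\mathfrak z\in\operatorname{Ass}\widehat{M_{\mathfrak p}}$ of dimension $\dim M_{\mathfrak p}$. In $\widehat{R_{\mathfrak p}}/\mathfrak z$, the ideal generated by $I$ is primary to the maximal ideal, so its analytic spread is $\dim M_{\mathfrak p}$. This gives $\operatorname{bight}_M(I)\le\rho(I,M)$.

The second inequality follows from Lemma 1(a) and Theorem A. If $\mathcal M/I\mathcal M$ has no embedded points, then $\dim\mathcal M_\xi=1$ for each $\xi\in\mathcal A(I,M)$. Then $H^1_{\mathfrak m_\xi}(\mathcal M_\xi)$ has infinite length, and Lemma 1(b) gives equality. ∎

## 4. Attaining the lower bound

In this section $M=R$. The idea of removing inessential prime divisors by a finite extension, and then returning to a projectively equivalent ideal, comes from Katz, McAdam, Okon and Ratliff [KMOR]; see also [KR]. We need it on the blow-up, and we give a full proof.

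**Proposition 2.** *There is an ideal $J\sim I$ with $\delta(J)=\rho(I)$.*

*Proof.* Let $\mathcal O_X(\infty E)=\bigcup_c\mathcal O_X(cE)$. A *modification* of $X$ is a scheme $Y=\operatorname{Spec}_X\mathcal B$, where $\mathcal B$ is a coherent $\mathcal O_X$-subalgebra of $\mathcal O_X(\infty E)$. The pullback $E_Y$ of $E$ is an effective Cartier divisor. A modification of $(Y,E_Y)$ is again a modification of $X$.

*Step 1: every modification $Y$ is the blow-up of an ideal $J\sim I$.*

Choose $c$ with $\mathcal B\subseteq\mathcal O_X(cE)$. For $n\gg0$, the ring map $R\to H^0(X,\mathcal O_X)$ restricts to an isomorphism $I^n\to H^0(X,\mathcal O_X(-nE))$. Thus, for $n\gg0$, the module $H^0(Y,\mathcal O_Y(-nE_Y))$ is identified with an ideal $J_n$ satisfying
$$I^n\subseteq J_n\subseteq I^{n-c}.$$
These identifications respect products.

The sheaf $\mathcal O_Y(-E_Y)$ is ample over $R$. For $N$ sufficiently large and divisible, $J=J_N$ therefore satisfies $J^j=J_{Nj}$ for all $j\ge1$, and $Y=\operatorname{Proj}\bigoplus J^j$. The inclusions $I^{Nj}\subseteq J^j\subseteq I^{Nj-c}$ show that $\bigoplus J^j$ is finite over $\bigoplus I^{Nj}$. Hence $\overline J=\overline{I^N}$. The exceptional divisor of $J$ is $NE_Y$.

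Call a point $\xi\in E_Y$ *bad* if $\operatorname{depth}\mathcal O_{Y,\xi}=1$ and $\tau(\xi)\ge\rho(I)$. There are finitely many bad points. By Step 1 and Lemma 1(a), it suffices to find a modification with none.

*Step 2: if $\xi\in Y$ is bad, there is a modification $Y'\to Y$ that is an isomorphism outside $\overline{\{\xi\}}$ and has no bad point above $\xi$.*

Let $(O,\mathfrak n)=\mathcal O_{Y,\xi}$, and let $a$ be a local equation of $E_Y$. Consider the ring
$$D=\bigcup_j\,(O:_{O[1/a]}\mathfrak n^j).$$
We have $D/O=H^0_{\mathfrak n}(O[1/a]/O)\cong H^1_{\mathfrak n}(O)\neq0$. This module has finite length, by Lemma 1(b) applied to the ideal of Step 1. So $D$ is finite over $O$.

Moreover $H^0_{\mathfrak n}(D)=0$ and $H^1_{\mathfrak n}(D)\cong H^0_{\mathfrak n}(O[1/a]/D)=0$. Hence $D$ has depth at least two at each of its maximal ideals.

The conductor $\mathfrak c=O:D$ is $\mathfrak n$-primary and is an ideal of $D$. Taking colons in $O[1/a]$, we get
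$$D\subseteq(\mathfrak c:\mathfrak c)\subseteq(O:\mathfrak c)\subseteq D.$$
Let $\mathcal C\subseteq\mathcal O_Y$ be the ideal of the scheme-theoretic image of $\operatorname{Spec}O/\mathfrak c$. Its stalk at $\xi$ is $\mathfrak c$, and its zero set is $\overline{\{\xi\}}\subseteq E_Y$. So $\mathcal C\supseteq\mathcal O_Y(-c'E_Y)$ for some $c'$.

The algebra $(\mathcal C:\mathcal C)\subseteq\mathcal O_Y(c'E_Y)$ is coherent. It equals $\mathcal O_Y$ outside $\overline{\{\xi\}}$ and has stalk $D$ at $\xi$. Its relative spectrum is the required $Y'$.

*Step 3: termination.*

Let $Z(Y)\subseteq X$ be the closure of the image of the bad points of $Y$. Since $X$ is Noetherian, we can choose a minimal set $Z$ of this form. Suppose $Z\ne\emptyset$, and let $\zeta$ be the generic point of one of its components.

Among the modifications with $Z(Y)=Z$, choose one with the fewest bad points above $\zeta$. There is at least one such point $\xi$. Apply Step 2 to it.

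A bad point of $Y'$ either corresponds to a bad point of $Y$ outside $\overline{\{\xi\}}$, or lies above a proper specialization of $\xi$. In the second case its image in $X$ is a proper specialization of $\zeta$, because $Y\to X$ is finite. Thus $Z(Y')\subseteq Z$, with equality by minimality. But $Y'$ has fewer bad points above $\zeta$ than $Y$ does. This contradiction shows that $Z=\emptyset$. ∎

## 5. Raising the degree

We now create an associated point of prescribed dimension by pinching the blow-up along a subvariety of a fibre. Pinching is studied in general by Ferrand [F]. Here we write down the ideal directly.

**Proposition 3.** *Let $\mathfrak m\supseteq I$ be a maximal ideal at which $\ell_M(I)$ is attained. There is $N\ge1$ with the following property. For each integer $r$ with $\max\{2,\delta(I,M)\}\le r\le\ell_M(I)$, there is a reduction $J$ of $I^N$ such that*
$$\mathfrak mI^N\subseteq J,\qquad\delta(J,M)=r,\qquad\mathfrak m\in\operatorname{Ass}(M/J^nM)\ \text{ for }n\gg0.$$

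*Proof.* Put $k=R/\mathfrak m$ and $\mathcal R=\bigoplus I^n$. Let $M$ be generated by $\mu$ elements.

*Construction.* The projective set $\operatorname{Supp}\mathcal M\cap X_{\mathfrak m}$ has dimension $\ell_M(I)-1$. It therefore contains an integral closed subscheme $Z$ of dimension $r-1$. Let $\xi$ be its generic point and $Q\subseteq\mathcal R$ its homogeneous prime, so that $Q_0=\mathfrak m$.

Choose a homogeneous system of parameters $y_1,\dots,y_r$ of $\mathcal R/Q$, all of the same degree $a$. Choose $N=ab$ with $b>\mu$, so large that $Q$ is generated in degrees at most $N-1$. One value of $N$ serves for the finitely many values of $r$. Define
$$J=\{u\in I^N:\ u\bmod Q_N\in ky_1^b+\dots+ky_r^b\}.$$
Then $J\supseteq Q_N\supseteq\mathfrak mI^N$.

We have $Q_{Nj}=Q_NI^{N(j-1)}$ for $j\ge1$, and $\mathcal R/(Q,y_1^b,\dots,y_r^b)$ vanishes in large degrees. Hence $I^{Nj}=JI^{N(j-1)}$ for $j\gg0$, so $J$ is a reduction of $I^N$.

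We obtain a finite surjective morphism $f:X\to X'$, where $X'$ is the blow-up of $J$. The sheaf $\mathcal M'$ associated with $\bigoplus J^nM$ is a subsheaf of $f_*\mathcal M$. The image of $Z$ is $Z'=\operatorname{Proj}k[y_1^b,\dots,y_r^b]$. Let $\xi'$ be its generic point. Since $k(\xi)$ contains all the ratios $y_i/y_1$,
$$[k(\xi):k(\xi')]\ge b^{r-1}>\mu.\tag{7}$$

*Nothing changes away from $Z$.* The ideal $Q_N$ is generated by the products $h=gu$ with $g\in Q_{N-1}$ and $u\in I$. The charts $D_+(h)$ of $X$ therefore cover exactly $X\setminus Z$. On such a chart, $f$ is given by the integral extension
$$A'=R[J/h]\subseteq A=R[I^N/h]\subseteq R_h.$$

Since $gI\subseteq J$, the ring $A'$ contains $I/u$. It therefore contains $v=g/u^{N-1}$. The inverse $v^{-1}=u^N/h$ lies in $A$, so by integrality it lies in $A'$. Thus
$$I^N/h=v^{-1}(I/u)^N\subseteq A',$$
and $A'=A$. On this chart, both $\mathcal M'$ and $\mathcal M$ are given by the $A$-submodule of $M_h$ generated by $M$.

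It follows that $f^{-1}(Z')=Z$ as sets, and that $f$ identifies $(X\setminus Z,\mathcal M)$ with $(X'\setminus Z',\mathcal M')$. So the points of $\mathcal A(J,M)$ outside $Z'$ have $\tau\le\delta(I,M)-1\le r-1$. All points of $Z'$ also have $\tau\le r-1$. Hence $\delta(J,M)\le r$.

*The point $\xi'$ is associated.* The only point above $\xi'$ is $\xi$. We therefore have an exact sequence of finitely generated $\mathcal O_{X',\xi'}$-modules
$$0\to\mathcal M'_{\xi'}\to\mathcal M_\xi\to C\to0.$$
The module $C$ has finite length, because $f_*\mathcal M/\mathcal M'$ is supported on $Z'$.

The module $\mathcal M'_{\xi'}$ is generated by $\mu$ elements. The module $\mathcal M_\xi$ surjects onto $k(\xi)$, so by (7) it needs more than $\mu$ generators over $\mathcal O_{X',\xi'}$. Hence $C\ne0$.

A local equation of the exceptional divisor is a nonzerodivisor on both $\mathcal M'_{\xi'}$ and $\mathcal M_\xi$. Thus $C$ embeds in $H^1_{\mathfrak m_{\xi'}}(\mathcal M'_{\xi'})$, and $\operatorname{depth}\mathcal M'_{\xi'}=1$. So $\xi'\in\mathcal A(J,M)$, which gives $\delta(J,M)=r$. The last assertion follows from (5). ∎

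*Proof of Theorem B(2) and B(3).* Part 2 follows from Proposition 3 and Theorem A, with $J=I$ giving the smallest value.

For part 3, the inclusion $\subseteq$ follows from part 1, the upper bound in (2), and the invariance of $\rho$ and $\ell$.

For the reverse inclusion, Proposition 2 gives $I_0\sim I$ with $\delta(I_0)=\rho(I)$. In particular $\rho(I)\ge1$. Proposition 3, applied to $I_0$, realizes every value of $\delta$ from $\max\{2,\rho(I)\}$ to $\ell(I)$. If $\rho(I)=1$, the ideal $I_0^N$ realizes the value $1$.

All these ideals have integral closure $\overline{I_0^N}$ and agree with $I_0^N$ away from $\mathfrak m$. For the ideals supplied by Proposition 3, the stable set of associated primes is that of $I_0$ together with $\mathfrak m$. ∎

## 6. Two applications

**Corollary 4.** *Let $R$ be local and $d=\dim M$. Then $\deg\operatorname{Ir}_{M,I}=d-1$ if and only if $\ell_M(I)=d$.*

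*Proof.* Necessity follows from (2), since $\ell_M(I)\le d$. Conversely, $\operatorname{Supp}(\mathcal M/I\mathcal M)$ has dimension at most $d-1$. If $\ell_M(I)=d$, its closed fibre has a component of dimension $d-1$. The generic point of this component is then an associated point of $\mathcal M/I\mathcal M$, and Theorem A applies. ∎

For a graph $C$, let $i(C)$ be the smallest size of a maximal independent set.

**Corollary 5.** *Let $I\subseteq R=k[x_1,\dots,x_v]$ be the edge ideal of a graph on $v$ vertices, none of them isolated. Then*
$$\deg\operatorname{Ir}_{R,I}=\rho(I)-1=v-1-\sum_C i(C),$$
*where $C$ runs over the bipartite connected components.*

*Proof.* Put $h=v-\sum_Ci(C)$. Each associated prime of $I^n$ is a sum of associated primes of powers of the edge ideals of the components [CMS]. For a bipartite component $C$, these are minimal primes [SVV, Theorem 5.9], so they have height at most $|C|-i(C)$. By (5), a point $\xi\in\mathcal A(I)$ over $\mathfrak p$ therefore satisfies
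$$\tau(\xi)+1\le\ell(I_{\mathfrak p})\le\operatorname{ht}\mathfrak p\le h.$$

Conversely, let $\mathfrak p$ be generated by a largest minimal vertex cover of each bipartite component and by all vertices of the other components. It has height $h$. The ideal $I_{\mathfrak p}$ is generated by the cover variables and the edges of the non-bipartite components.

Give the cover variables weight $2$ and the other variables of $\mathfrak p$ weight $1$. The generators then have equal degree, so $\ell(I_{\mathfrak p})$ is the rank of their exponent matrix. This rank is $h$, because the incidence matrix of a connected non-bipartite graph has rank equal to its number of vertices. By (3), $\rho(I)\ge h$. Thus $h\le\rho(I)\le\delta(I)\le h$. ∎

For an odd cycle of length $v$, the new lower bound gives the exact degree $v-1$. The lower bound in (2) is only $\lfloor2v/3\rfloor-1$.

For $I=(x_1,\dots,x_a)(y_1,\dots,y_a)$ with $a\ge2$, we have $\rho(I)=a$ and $\ell(I)=2a-1$. Theorem B gives ideals with the same integral closure and the same asymptotic primes whose degrees are $a-1,a,\dots,2a-2$.

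## 7. Proof of Theorem C

Let $k$ be any field.

### 7.1. Question (Q1)

Let $S=k[[x,y]]$, $\mathfrak n=(x,y)$ and $g=x^4y$. Adjoin an element $\theta$ with $\theta^{23}=g$. By Eisenstein's criterion at $y$, this defines a field extension of $\operatorname{Frac}S$ of degree $23$.

Define integers $\omega_i\equiv i\pmod{23}$, for $0\le i\le22$, as follows:

- $\omega_0=0$, $\omega_5=97$ and $\omega_{19}=111$;
- $\omega_i=46+i$ for $1\le i\le13$ with $i\ne5$;
- $\omega_i=69+i$ for $14\le i\le22$ with $i\ne19$.

Put $B=\bigoplus_iS\theta^{\omega_i}$. For $i,j\ge1$ we have $\omega_i+\omega_j\ge94$. This sum is therefore at least $\omega_r$, where $r\equiv i+j\pmod{23}$. Equality holds exactly for the unordered pairs
$$(1,4),\ (2,3)\quad(r=5),\qquad(6,13),\ (7,12),\ (8,11),\ (9,10)\quad(r=19).$$
So $B$ is a domain, and we may rename its basis as
$$1,\quad e_i,\ f_i,\quad e'_j,\ f'_j,\quad w,\ w',\quad z_{ir}\qquad(1\le i\le2,\ \ 1\le j,r\le4),$$
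in such a way that
$$e_if_i=w,\qquad e'_jf'_j=w'.\tag{8}$$
Every other product of two basis elements different from $1$ lies in $gB$.

Put $u_{i0}=x^4e_i$, and $u_{ir}=x^{4-r}y^re_i+z_{ir}$ for $1\le r\le4$. Let $F$ be the free $S$-module on the $23$ elements $1,u_{ir},f_i,e'_j,f'_j,w,w'$, where now $0\le r\le4$. Define $A=S\oplus A^+\subseteq F$ by
$$A^+=\bigoplus_{i,r}Su_{ir}\oplus\bigoplus_iSf_i\oplus\bigoplus_j\mathfrak ne'_j\oplus\bigoplus_jSf'_j\oplus\mathfrak n^4w\oplus Sw'.$$
We have $x^4B\subseteq A$, and hence
$$gB\subseteq\mathfrak nA.\tag{9}$$

By (8) and (9), both $A$ and $F$ are subrings of $B$. Thus $A$ is a two-dimensional complete local domain. Since $(A^+)^3\subseteq gB\subseteq\mathfrak nA$, its maximal ideal is $\mathfrak m=\mathfrak n\oplus A^+$. The ring $A$ is not free over $S$, so it is not Cohen–Macaulay. Let $\mathfrak q=\mathfrak nA$, a parameter ideal.

*Computation of $s_2(A)$.* The module $F/A$ has finite length, and $F$ is a maximal Cohen–Macaulay $A$-module. Hence
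$$s_2(A)=s_2(F)=\dim_k\operatorname{Soc}_A(F/\mathfrak nF).$$
For a socle element, multiplication by $w'$ forces the coefficient of $1$ to vanish. Multiplication by $f'_j$ then forces the coefficient of $e'_j$ to vanish. By (8) and (9), $A^+$ kills all remaining basis elements modulo $\mathfrak nF$. Therefore $s_2(A)=23-5=18$.

*Computation of $\operatorname{ir}_A(\mathfrak q^{n+1})$.* As an $S$-module, $A$ is a direct sum of copies of $S$, $\mathfrak n$ and $\mathfrak n^4$. So the socle of $A/\mathfrak q^{n+1}$ lies in $V_n=\mathfrak n^nA/\mathfrak n^{n+1}A$, and it equals $0:_{V_n}A^+$. By (9), products lying in $gB$ can be ignored in this action.

Write $S_n=\mathfrak n^n/\mathfrak n^{n+1}$. An element of $V_n$ is killed by $A^+$ exactly when the following conditions hold:

- its coefficient of $1$ is zero (multiply by $w'$);
- its coefficients of $f_1$ and $f_2$ are zero (multiply by $u_{i0}$);
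- its coefficients $a_{ir}\in S_n$ of the $u_{ir}$ satisfy $\sum_ra_{ir}x^{4-r}y^r=0$ in $S_{n+4}$, for $i=1,2$ (multiply by $f_i$).

The products between $\mathfrak ne'_j$ and $Sf'_j$ impose no condition, since they land in $\mathfrak n^{n+1}w'$.

The map $S_n^5\to S_{n+4}$ in the third condition is onto, so its kernel has dimension $5(n+1)-(n+5)=4n$. Adding the contributions of the $u$, $e'$, $f'$, $w$ and $w'$ summands gives
$$\operatorname{ir}_A(\mathfrak q^{n+1})=8n+4(n+2)+4(n+1)+(n+5)+(n+1)=18(n+1)$$
for every $n\ge0$. This settles the case $d=2$.

For $d>2$, take $A_d=A[[t_1,\dots,t_{d-2}]]$ and $\mathfrak q_d=(x,y,t_1,\dots,t_{d-2})$. This domain is not Cohen–Macaulay. The quotient $F[[t]]/A_d$ has dimension $d-2$, so the computation above gives $s_d(A_d)=18$.

We have $\operatorname{gr}_{\mathfrak q_d}A_d=(\operatorname{gr}_{\mathfrak q}A)[t]$, and $t_1$ is a nonzerodivisor on this ring. Hence the socle of $A_d/\mathfrak q_d^{n+1}$ is
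$$\bigoplus_{j\le n}(0:_{V_j}A^+)\otimes_k k[t]_{n-j}.$$
Its dimension is $18\binom{n+d-1}{d-1}$. Thus (Q1) fails for $A_d$.

### 7.2. Question (Q2)

Let $d\ge2$ and $S=k[[a_1,\dots,a_{d-2},b,c]]$. Put
$$L=S^d/S\cdot(a_1,\dots,a_{d-2},b^2,bc),\qquad T=S/(a_1,\dots,a_{d-2},b^2,bc).$$
Then $L$ has rank $d-1$ and projective dimension one. Also $\operatorname{Ext}^1_S(L,S)=T$, and $\dim T=1$.

We first construct a finite local $S$-algebra $A$ that is isomorphic to $S\oplus L$ as an $S$-module. For $d=2$, take the idealization $S\ltimes L$.

For $d\ge3$, the module $L$ is free outside a closed set of codimension $d-1\ge2$. Since it has projective dimension one, it is torsion-free. Let $B$ be the domain $S[\theta]/(\theta^d-c)$, and put $F=\bigoplus_{i=1}^{d-1}S\theta^i$. Embed $L$ in $F$, and choose $0\ne g\in S$ with $gF\subseteq L$. Then
$$(gL)^2\subseteq g^2B\subseteq S+gL.$$
So $A=S\oplus gL$ is a subring of $B$, and it is a complete local domain.

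In both cases $\dim A=d$ and $\operatorname{depth}A=d-1$. By local duality over $S$, the module $H=H^{d-1}_{\mathfrak m}(A)$ is the Matlis dual of $T$. It has infinite length, so $A$ is not generalized Cohen–Macaulay.

The ring $A$ acts on $H$ through an $S$-algebra map $\varphi:A\to\operatorname{End}_S(H)=T$, which is necessarily surjective. Hence $s_{d-1}(A)=1$.

By Goto and Sakurai [GS, Lemma 3.12], there is $l\ge2$ such that, for every parameter ideal $\mathfrak q\subseteq\mathfrak m^l$, the canonical map $A/\mathfrak q\to H^d_{\mathfrak m}(A)$ is surjective on socles. Fix such an ideal $\mathfrak q=(x_1,\dots,x_d)$.

The spectral sequence of Koszul cohomology
$$H^p(\mathbf x;H^j_{\mathfrak m}(A))\Rightarrow H^{p+j}(\mathbf x;A)$$
has only the rows $j=d-1$ and $j=d$. It gives an exact sequence
$$0\to H^1(\mathbf x;H)\to A/\mathfrak q\to H^d_{\mathfrak m}(A).$$
The last map is the canonical one, since both maps come from the unique lifting of $K^\bullet(\mathbf x;A)\to A$ to $\mathbf R\Gamma_{\mathfrak m}(A)$. Therefore
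$$\operatorname{ir}_A(\mathfrak q)=s_d(A)+\dim_k\operatorname{Soc}H^1(\mathbf x;H).$$

The nonzero ideal $\varphi(\mathfrak q)$ lies in $\mathfrak m_T^2=c^2k[[c]]$. So it equals $c^NT$ for some $N\ge2$. After an invertible change of the generators of $\mathfrak q$, we may assume that $\varphi(x_d)=c^N$ and $\varphi(x_i)=0$ for $i<d$. Then
$$H^1(\mathbf x;H)\cong(0:_Hc^N)^{d-1}\oplus H/c^NH.$$

The module $0:_Hc^N$ has a one-dimensional socle. The module $H/c^NH$ is dual to $0:_Tc^N=bT\cong k$. Hence
$$\operatorname{ir}_A(\mathfrak q)=s_d(A)+d=\sum_{i=0}^d\binom di s_i(A)$$
for every parameter ideal $\mathfrak q\subseteq\mathfrak m^l$. Thus (Q2) fails for $A$, and Theorem C is proved. ∎
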